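\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\Sch}{Sch}

\title{Forward Stability of Doubling Algorithms\\ for Symplectic Matrix Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
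\maketitle
\tableofcontents

\begin{abstract}
The Structure-Preserving Doubling Algorithm (SDA) solves Riccati-type equations by repeatedly squaring a symplectic matrix pair. It can break down when the coefficients are Hermitian but indefinite. Moreover, the available rounding error bounds for repeated squaring become void as eigenvalues approach the unit circle.

We show that doubling, carried out in unitary coordinates with a damping parameter $\eta$ at the level of the rounding errors, never breaks down and is forward stable. Let $u$ be the unit roundoff. For every $2n\times2n$ symplectic pair given to working accuracy in these coordinates, one may take $\eta=O(n^{3/2}u\log(1/u))$, and after $\lceil\log_2(1/u)\rceil$ steps the computed solution satisfies
\[
\|\widehat X-X\|\leqslant 2\,\|X_\eta-X\|\qquad\text{for every Hermitian }X.
\]
Here $X_\eta$ is the exact stabilizing solution for a pair within relative distance $\eta$ of the data. No assumption is made on definiteness, on the index, or on the spectrum.

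In the critical case with even Jordan blocks of size at most $m$, the error is $O((u\log(1/u))^{1/m})$, and $1/m$ is the exponent of the sensitivity of the problem itself. For simple unimodular eigenvalues in almost every position, the weakly stable subspace is computed with error $O(u\log^4(1/u))$. We also treat the classical algorithms SDA-1 and SDA-2. Away from breakdown, their computed iterates lie between two exact orbits in the Loewner order. As a consequence, SDA-2 with a shift at rounding level is forward stable whenever $X+A^HX^{-1}A=Q$ has a positive definite solution.
\end{abstract}

\section{Introduction}\label{sec1}

We begin with the objects to be studied. Put
\[
\cJ=\mat{0&I_n\\-I_n&0},
\]
and let $\|\cdot\|$ denote the Euclidean norm and the spectral norm.

\begin{Definition}
Let $\cM,\cL\in\C^{2n\times2n}$.
\begin{itemize}
\item[1.] The pair $(\cM,\cL)$ is \emph{symplectic} if $\cM\cJ\cM^H=\cL\cJ\cL^H$ and $[\cM,\cL]$ has rank $2n$. It is \emph{regular} if $\det(\cM-\lambda\cL)\not\equiv0$.
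\item[2.] The \emph{stable subspace} of a regular pair is its deflating subspace for the eigenvalues with $|\lambda|<1$. Its elements are the initial vectors $x_0$ of the solutions of $\cM x_t=\cL x_{t+1}$ that tend to zero.
\item[3.] An $n$-dimensional subspace of $\C^{2n}$ is \emph{Lagrangian} if the form $x^H\cJ y$ vanishes on it.
\end{itemize}
\end{Definition}

The columns of $\left[\begin{smallmatrix}I\\X\end{smallmatrix}\right]$ span a Lagrangian subspace exactly when $X$ is Hermitian. Each of the following equations, with Hermitian $G$, $H$ and $Q$, asks for a deflating subspace of this form.
\begin{itemize}
\item The continuous-time algebraic Riccati equation (CARE)
\[
-XGX+A^HX+XA+H=0
\]
has the pair $(\mathcal H+\gamma I,\mathcal H-\gamma I)$, where $\mathcal H=\left[\begin{smallmatrix}A&-G\\-H&-A^H\end{smallmatrix}\right]$ and $\gamma>0$.
\item The discrete-time algebraic Riccati equation (DARE)
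\[
X=A^HX(I+GX)^{-1}A+H
\]
has the pair $\left(\left[\begin{smallmatrix}A&0\\-H&I\end{smallmatrix}\right],\left[\begin{smallmatrix}I&G\\0&A^H\end{smallmatrix}\right]\right)$.
\item The nonlinear matrix equation (NME)
\begin{equation}\label{nme}
X+A^HX^{-1}A=Q
\end{equation}
has the pair $\left(\left[\begin{smallmatrix}A&0\\Q&-I\end{smallmatrix}\right],\left[\begin{smallmatrix}0&I\\A^H&0\end{smallmatrix}\right]\right)$.
\end{itemize}
A doubling step squares the eigenvalues of the pair and keeps its deflating subspaces. The two classical forms \cite{And,LX} are the following.
\begin{itemize}
\item[] \textbf{Algorithm} SDA-1, started at $(A,G,H)$:
\begin{equation}\label{sda1}
\begin{aligned}
A_{k+1}&=A_k(I+G_kH_k)^{-1}A_k,\\
G_{k+1}&=G_k+A_kG_k(I+H_kG_k)^{-1}A_k^H,\\
H_{k+1}&=H_k+A_k^HH_k(I+G_kH_k)^{-1}A_k.
\end{aligned}
\end{equation}
\item[] \textbf{Algorithm} SDA-2, started at $(A,Q,0)$:
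\begin{equation}\label{sda2}
\begin{aligned}
A_{k+1}&=A_k(Q_k-P_k)^{-1}A_k,\\
Q_{k+1}&=Q_k-A_k^H(Q_k-P_k)^{-1}A_k,\\
P_{k+1}&=P_k+A_k(Q_k-P_k)^{-1}A_k^H.
\end{aligned}
\end{equation}
\end{itemize}

Much is known about these iterations in exact arithmetic; see the survey \cite{Pol}. Under suitable hypotheses they converge quadratically if there is no unimodular eigenvalue \cite{LX}. They converge linearly in the \emph{critical case}, in which all Jordan blocks of unimodular eigenvalues have even size \cite{CCGHLX,HL}. Kuo, Lin and Shieh \cite{KLS} raised the question of doubling for coefficients that are only Hermitian. For pairs of index at most one they interpolated the iterates by a Riccati flow, and showed that this flow can have poles and quasi-periodic limits. Poles occur even for harmless problems. The scalar DARE with $A=3$, $G=1$, $H=-1$ has the well-conditioned stabilizing solution $(7+\sqrt{45})/2$, but \eqref{sda1} fails at its first step. Pivoted forms of doubling have been proposed to keep the iterates bounded \cite{LLXLL,MP}.

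Less is known about rounding errors. There is a componentwise analysis for M-matrix equations \cite{NP}, which depends on their sign pattern. Repeated squaring by QR factorizations has been analyzed in \cite{BDG,DDS,Mal}. The bounds there contain a negative power of the distance to the nearest pair with a unimodular eigenvalue, and this is not the condition number of a Riccati equation. For $x+x^{-1}=2+\theta$ that distance has order $\theta$, while the condition number has order $\theta^{-1/2}$. In the critical case such bounds give nothing. To our knowledge, no doubling algorithm for Hermitian Riccati equations has been proved \emph{forward stable}, that is, as accurate as the exact solution of a problem whose data are perturbed at rounding level \cite{Hig}.

We prove this for a variant that we call the damped SDA. Let $u$ be the unit roundoff. Let $\delta_0$ bound the error made in converting the data to the starting matrix of the algorithm; it is of order $u$ for normalized data (Remark~\ref{remstart}). Put
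\begin{equation}\label{param}
K=\lceil\log_2(1/u)\rceil,\qquad \varepsilon=\delta_0+20\,n^{3/2}Ku .
\end{equation}

\begin{Theorem}\label{main}
Let $(\cM,\cL)$ be any symplectic pair, and let $3\varepsilon\leqslant\eta\leqslant1/2$. Perform $K$ steps of the damped SDA with parameter $\eta$ in floating-point arithmetic, at a cost of $O(n^3)$ operations each. Then the following hold.
\begin{description}
\item[Contraction-Preserving Property.] No breakdown occurs, and every computed iterate has norm less than one.
\item[Forward Stability.] There is a regular pair $(\cM_\eta,\cL_\eta)$ with
\[
\|\cM_\eta-\cM\|\leqslant\eta\|\cM\|,\qquad\|\cL_\eta-\cL\|\leqslant\eta\|\cL\|,
\]
whose stable subspace has a basis $\left[\begin{smallmatrix}I\\X_\eta\end{smallmatrix}\right]$. The computed subspace has a basis $\left[\begin{smallmatrix}I\\\widehat X\end{smallmatrix}\right]$, and
\begin{equation}\label{mainineq}
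\|\widehat X-X\|\leqslant2\,\|X_\eta-X\|\qquad\text{for every Hermitian }X .
\end{equation}
\end{description}
\end{Theorem}

In particular, \eqref{mainineq} holds for the wanted Hermitian solution, whether it is stabilizing or only weakly stabilizing. It remains true if $\widehat X$ is replaced by its Hermitian part. Theorem~\ref{stab} gives the corresponding statement for Lagrangian subspaces that have no basis of this form.

Theorem~\ref{acc} converts the stability bound into error bounds for the different spectral configurations. Theorems~\ref{encl} and \ref{thmsda2} concern the classical algorithms \eqref{sda1} and \eqref{sda2}. The results have two limits, and we illustrate both by examples. They do not assert backward stability, which can fail. When the weakly stable subspace is not Lagrangian, we obtain nearly full accuracy only for simple unimodular eigenvalues satisfying a non-resonance condition.

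The ingredients of the algorithm are known. Composition in scattering coordinates is Redheffer's star product \cite{Red}, and its connection with doubling appears in \cite{LKF}. The resulting formulas are those of the nonsymmetric SDA \cite{GLX}. Damping is the usual way of selecting a solution in Green's function calculations \cite{GKL,GL}. Our proof is a one-variable form of the principle that Riccati maps do not expand a hyperbolic metric, used for other purposes in \cite{Bou,FHS}. What is new is the rounding error analysis. It shows that damping at rounding level suffices, and that the rounding errors then cost no more accuracy than the damping does.

Section~\ref{sec2} collects four elementary lemmas. Section~\ref{sec3} constructs the algorithm and proves Theorem~\ref{main}. Section~\ref{sec4} determines the attainable accuracy, and Section~\ref{sec5} treats SDA-1 and SDA-2. One proof from Section~\ref{sec4} is placed in the Appendix.

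\section{Preliminaries}\label{sec2}

We use the unitary change of variables
\[
z=\mat{a\\b}=\Omega x,\qquad \Omega=\frac1{\sqrt2}\mat{I&-iI\\I&iI}.
\]
It satisfies $\Omega^H(I\oplus(-I))\Omega=-i\cJ$. The \emph{graph} of $Z\in\C^{n\times n}$ is the subspace $\{b=Za\}$. Since $-ix^H\cJ x=\|a\|^2-\|b\|^2$, the Lagrangian subspaces are exactly the graphs of unitary matrices. If $I+Z$ is invertible, the graph of $Z$ is spanned in the original variables by $\left[\begin{smallmatrix}I\\X\end{smallmatrix}\right]$, where
\begin{equation}\label{cayley}
X=i(I-Z)(I+Z)^{-1}.
\end{equation}
If $\|Z\|<1$, then $-iX$ has positive definite Hermitian part.

To any $S=[S_{ij}]_{1\leqslant i,j\leqslant2}\in\C^{2n\times2n}$ we attach the recurrence
\begin{equation}\label{rec}
\mat{a_{t+1}\\b_t}=S\mat{a_t\\b_{t+1}} .
\end{equation}
It can be written as $\cM_Sz_t=\cL_Sz_{t+1}$, where
\[
\cM_S=\mat{S_{11}&0\\S_{21}&-I},\qquad \cL_S=\mat{I&-S_{12}\\0&-S_{22}} .
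\]

\begin{Lemma}\label{unit}
Let $(\cM,\cL)$ be symplectic. Write $\cM\Omega^H=[M_1,M_2]$ and $\cL\Omega^H=[L_1,L_2]$ in blocks of $n$ columns, and set $\mathcal U=[L_1,-M_2]$ and $\mathcal V=[M_1,-L_2]$.
\begin{itemize}
\item[(i)] The matrix $\mathcal U$ is invertible and has the same condition number as $[\cM,\cL]$. The matrix $S=\mathcal U^{-1}\mathcal V$ is unitary.
\item[(ii)] Let $r=1-\eta$, $\cM_\eta=[rM_1,M_2]\Omega$ and $\cL_\eta=[L_1,rL_2]\Omega$. Then
\[
\cM_\eta=\mathcal U\cM_{rS}\Omega,\qquad \cL_\eta=\mathcal U\cL_{rS}\Omega .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
The symplectic identity reads $M_1M_1^H-M_2M_2^H=L_1L_1^H-L_2L_2^H$. Therefore
\[
\mathcal U\mathcal U^H=\mathcal V\mathcal V^H=\tfrac12(\cM\cM^H+\cL\cL^H),
\]
which gives (i). Assertion (ii) follows by multiplying out.
\end{proof}

We call $S$ the \emph{scattering matrix} of the pair. Conversely, $(\cM_S\Omega,\cL_S\Omega)$ is symplectic for every unitary $S$. Thus symplectic perturbations of the pair correspond to unitary perturbations of $S$.

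The algorithm uses a single arithmetic operation on matrices. For a square matrix with scalar corner $c\neq1$, define
\begin{equation}\label{elim}
C=\mat{c&y^\top\\x&C'},\qquad \cE(C)=C'+\frac{x\,y^\top}{1-c}.
\end{equation}

\begin{Lemma}\label{contr}
The map $\cE$ is holomorphic on $\{\|C\|<1\}$, and $\|\cE(C)\|\leqslant\|C\|$ there.
\end{Lemma}

\begin{proof}
We have $|c|<1$. Given $v$, put $\xi=y^\top v/(1-c)$. Then $C$ maps $(\xi,v)$ to $(\xi,\cE(C)v)$, so
\[
|\xi|^2+\|\cE(C)v\|^2\leqslant\|C\|^2(|\xi|^2+\|v\|^2)\leqslant|\xi|^2+\|C\|^2\|v\|^2. \qedhere
\]
\end{proof}

We adopt the standard model of floating-point arithmetic \cite{Hig}: each complex arithmetic operation has relative error at most $u\leqslant10^{-3}$, and there is no underflow or overflow.

\begin{Lemma}\label{round}
Let $C$ have order at most $4n$, and suppose that $\|C\|\leqslant\rho$ and $\|\cE(C)\|\leqslant\rho$. Then \eqref{elim} is computed with an error of norm at most $9\sqrt n\,u\rho$. The same holds for the Gaussian elimination $C'-xy^\top/c$ in place of $\cE(C)$.
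\end{Lemma}

\begin{proof}
Let $R$ be the rank-one term, so that $\|R\|_F=\|R\|\leqslant2\rho$. Each entry of $R$ is affected by at most three roundings, and the final addition by one. Hence the error in position $(j,l)$ is at most $u|\cE(C)_{jl}|+3.1u|R_{jl}|$. The Frobenius norm of the error is at most $(2\sqrt n+6.2)u\rho$. The argument for Gaussian elimination is identical.
\end{proof}

The bound does not involve the size of the pivot. Note also that an elimination is additive in the block $C'$. Errors made in successive eliminations can therefore be bordered with zeros and added to the original matrix.

The last lemma is the matrix form of Carath\'eodory's inequality.

\begin{Lemma}\label{cara}
Let $g$ be a holomorphic matrix function on $|\zeta|<R$, where $R>1$, and suppose that $g+g^H\geqslant0$. Then
\[
\|g(1)-g(0)\|\leqslant\frac{2}{R-1}\,\|g(0)\| .
\]
\end{Lemma}

\begin{proof}
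Write $g(\zeta)=\sum g_j\zeta^j$ and $h=g+g^H$. For $j\geqslant1$ and $0<\rho<R$,
\[
\rho^jg_j=\frac1{2\pi}\int_0^{2\pi}h(\rho e^{i\theta})e^{-ij\theta}\,d\theta .
\]
For unit vectors $x,y$ we have $|y^Hhx|\leqslant(x^Hhx+y^Hhy)/2$, and the mean of $h$ over the circle is $h(0)$. Thus $\|g_j\|\leqslant2\|g(0)\|R^{-j}$. Now sum over $j\geqslant1$.
\end{proof}

\section{The Damped Doubling Algorithm}\label{sec3}

\subsection{Construction of the Algorithm}

Split $S=S_d+S_o$ into its block diagonal and block off-diagonal parts. Two consecutive steps of \eqref{rec} read
\[
\mat{a_1\\b_1\\a_2\\b_0}=\cB(S)\mat{a_1\\b_1\\a_0\\b_2},\qquad \cB(S)=\mat{S_o&S_d\\S_d&S_o}.
\]
The matrix $\cB(S)$ arises from $S\oplus S$ by permuting rows and columns, so
\begin{equation}\label{normB}
\|\cB(S)\|=\|S\| .
\end{equation}
Eliminating $a_1$ and $b_1$ leaves a relation of the form \eqref{rec} between $z_0$ and $z_2$. Its matrix is $\cD(S)=S_o+S_d(I-S_o)^{-1}S_d$, that is,
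\begin{equation}\label{D}
\begin{aligned}
\cD(S)_{11}&=S_{11}(I-S_{12}S_{21})^{-1}S_{11},\\
\cD(S)_{22}&=S_{22}(I-S_{21}S_{12})^{-1}S_{22},\\
\cD(S)_{12}&=S_{12}+S_{11}(I-S_{12}S_{21})^{-1}S_{12}S_{22},\\
\cD(S)_{21}&=S_{21}+S_{22}(I-S_{21}S_{12})^{-1}S_{21}S_{11}.
\end{aligned}
\end{equation}
If $\|S\|<1$, we may eliminate one scalar unknown at a time. This gives $\cD(S)=\cE^{2n}(\cB(S))$, and the algorithm evaluates $\cD$ in this way.

\begin{itemize}
\item[] \textbf{Algorithm} (damped SDA with parameter $\eta$).
\begin{itemize}
\item[1.] Form the scattering matrix $S$, and set $S_0=rS$ with $r=1-\eta$.
\item[2.] For $k=0,\dots,K-1$, compute $S_{k+1}=\cE^{2n}(\cB(S_k))$.
\item[3.] Return the graph of $(S_K)_{21}$.
\end{itemize}
\end{itemize}
No pivoting is used. Computed quantities carry a hat, and $\widehat Z=(\widehat S_K)_{21}$. The number $\delta_0$ in \eqref{param} is a bound for $\|\widehat S_0-rS\|$.

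\begin{Remark}\label{remstart}
Solving $\mathcal US=\mathcal V$ by Householder QR gives $\delta_0\leqslant c(n)\,u\,\mathrm{cond}([\cM,\cL])$, with $c$ a polynomial of low degree, when the right side is small \cite{Hig}. For the CARE with $\gamma\geqslant\|\mathcal H\|$, this condition number is at most $\sqrt2$. For the DARE and the NME it is at most $\|[\cM,\cL]\|$, because $[\cM,\cL]$ contains a signed permutation matrix of order $2n$. Thus $\delta_0$ depends on the size of the coefficients, and not on the conditioning of the equation.
\end{Remark}

We first describe the algorithm in exact arithmetic.

\begin{Lemma}\label{exact}
Let $S$ be unitary. For $|\zeta|<1$, put $S_k(\zeta)=\cD^k(\zeta S)$.
\begin{itemize}
\item[(i)] There is a holomorphic function $Z(\zeta)$ with $\|Z(\zeta)\|\leqslant|\zeta|$ and
\[
\|S_k(\zeta)_{21}-Z(\zeta)\|\leqslant2|\zeta|^{2^{k+1}}\qquad(k\geqslant0).
\]
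\item[(ii)] The pair $(\cM_{\zeta S},\cL_{\zeta S})$ is regular and has no eigenvalue in the annulus $|\zeta|<|\lambda|<1/|\zeta|$. Its stable subspace is the graph of $Z(\zeta)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By Lemma~\ref{contr} and \eqref{normB}, $S_k(\zeta)$ is holomorphic and has norm at most $|\zeta|$. By \eqref{D}, its diagonal blocks vanish at $\zeta=0$ to order at least $2^k$. Hence, for $l>k$, the function $S_l(\zeta)_{21}-S_k(\zeta)_{21}$ vanishes there to order at least $2^{k+1}$. It is bounded by $2$, so the maximum principle bounds it by $2|\zeta|^{2^{k+1}}$. Let $l\to\infty$.

(ii) A null vector $(a,b)$ of $\cM_{\zeta S}-\lambda\cL_{\zeta S}$ satisfies $(\lambda a,b)=\zeta S(a,\lambda b)$. Taking norms gives
\[
(|\lambda|^2-|\zeta|^2)\|a\|^2+(1-|\zeta\lambda|^2)\|b\|^2=0 .
\]
In the annulus this forces $a=b=0$. The number of eigenvalues inside the unit circle is therefore independent of $\zeta$, and it equals $n$ at $\zeta=0$. A solution of the recurrence that tends to zero satisfies
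\[
b_0=S_k(\zeta)_{21}a_0+S_k(\zeta)_{22}b_{2^k}
\]
for all $k$, so $b_0=Z(\zeta)a_0$. The stable subspace thus lies in the graph of $Z(\zeta)$, and the dimensions agree.
\end{proof}

\subsection{Computed Iterates vs.\ Exact Iterates}

The idea is to multiply all the rounding errors of one run by a common complex number. The damping keeps the resulting family of computations inside the unit ball, and Lemma~\ref{cara} then applies.

\begin{Theorem}\label{stab}
Let $S$ be unitary, $\varepsilon<\eta<1$ and $r=1-\eta$. Every matrix produced by the eliminations of the damped SDA has norm less than one, and
\begin{equation}\label{stabZ}
\|\widehat Z-Z(r)\|\leqslant\frac{2\varepsilon}{\eta-\varepsilon}\,\|Z(r)-W\|\qquad\text{for every unitary }W .
\end{equation}
If $\widehat X$ and $X_\eta$ correspond to $\widehat Z$ and $Z(r)$ under \eqref{cayley}, then
\begin{equation}\label{stabX}
\|\widehat X-X_\eta\|\leqslant\frac{2\varepsilon}{\eta-\varepsilon}\,\|X_\eta-X\|\qquad\text{for every Hermitian }X .
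\end{equation}
\end{Theorem}

\begin{proof}
The algorithm performs $2nK$ eliminations. Forming $\cB(\cdot)$ involves no arithmetic. Put $\Delta_0=\widehat S_0-rS$. For $j\geqslant1$, let $\Delta_j$ be the computed result of the $j$th elimination minus the exact result for the same computed input.

Suppose that the input of the $j$th elimination has norm less than one. Lemmas~\ref{contr} and \ref{round} give $\|\Delta_j\|\leqslant9\sqrt n\,u$, and the norm of the output exceeds that of the input by at most $\|\Delta_j\|$. By \eqref{normB} and induction, all computed matrices have norm at most $r+\delta_0+18n^{3/2}Ku<1$. Moreover,
\begin{equation}\label{sumD}
\sum_{j=0}^{2nK}\|\Delta_j\|\leqslant\varepsilon-2u .
\end{equation}

Now keep the matrices $\Delta_j$ fixed. For $|\zeta|<R:=\eta/\varepsilon$, run the algorithm in exact arithmetic from $rS+\zeta\Delta_0$, adding $\zeta\Delta_j$ after the $j$th elimination. By the same induction and \eqref{sumD}, all matrices in this run have norm at most $r+|\zeta|(\varepsilon-2u)<1$. Its output $F(\zeta)$ is therefore holomorphic in $\zeta$, with
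\[
F(0)=S_K(r)_{21},\qquad F(1)=\widehat Z .
\]
We have $\eta\geqslant20Ku$ and $2^Ku\geqslant1$. Lemma~\ref{exact} then gives
\[
\|Z(r)-F(0)\|\leqslant2e^{-40K}\leqslant u .
\]
Put $f(\zeta)=F(\zeta)+(1-\zeta)(Z(r)-F(0))$. Then $f(0)=Z(r)$, $f(1)=\widehat Z$, and
\[
\|f(\zeta)\|<r+R(\varepsilon-2u)+(1+R)u\leqslant r+R\varepsilon=1 .
\]

For unitary $W$, the function $g=I-W^Hf$ has positive definite Hermitian part, and Lemma~\ref{cara} gives \eqref{stabZ}. For Hermitian $X$, the same is true of $g=(I-f)(I+f)^{-1}+iX$. Since $g(0)=-i(X_\eta-X)$ and $g(1)=-i(\widehat X-X)$, we obtain \eqref{stabX}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the pair $(\cM_\eta,\cL_\eta)$ of Lemma~\ref{unit}. It satisfies the stated bounds, and Lemma~\ref{exact} identifies its stable subspace. For $\eta\geqslant3\varepsilon$ the factor in \eqref{stabX} is at most one, and the triangle inequality gives \eqref{mainineq}.
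\end{proof}

In the same way, $\eta\geqslant3\varepsilon$ implies
\begin{equation}\label{twice}
\|\widehat Z-W\|\leqslant2\,\|Z(r)-W\|\qquad\text{for every unitary }W .
\end{equation}
Taking for $W$ in \eqref{stabZ} a unitary polar factor of $Z(r)$, we also obtain
\begin{equation}\label{crude}
\|\widehat Z-Z(r)\|\leqslant\frac{2\varepsilon}{\eta-\varepsilon}.
\end{equation}

\begin{Remark}
The holomorphic argument uses nothing about the errors except \eqref{sumD}. Any further errors, such as those from low-rank truncation of the iterates, are covered by adding the sum of their norms to $\varepsilon$.
\end{Remark}

\section{Asymptotic Analysis of the Error}\label{sec4}

In this section $(\cM,\cL)$ is a regular symplectic pair with scattering matrix $S$. Constants may depend on the pair. We first identify the subspace that the algorithm approximates.

\begin{Lemma}\label{limit}
The limit $Z_*=\lim_{r\uparrow1}Z(r)$ exists, and $\|Z(r)-Z_*\|=O(\eta^\beta)$ for some $\beta>0$. The graph of $Z_*$ is a deflating subspace whose eigenvalues lie in the closed unit disc.
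\end{Lemma}

\begin{proof}
By Lemma~\ref{exact}, $Z(r)$ is the unique $Z$ such that $\cM_{rS}\left[\begin{smallmatrix}I\\Z\end{smallmatrix}\right]=\cL_{rS}\left[\begin{smallmatrix}I\\Z\end{smallmatrix}\right]T$ for some $T$ of spectral radius less than one. It is therefore a bounded semialgebraic function of $r\in(0,1)$. Such a function has a Puiseux expansion in nonnegative powers of $1-r$, which proves the first assertion.

Choose a unimodular $\lambda_0$ that is not an eigenvalue. The matrix $(\cM_{rS}-\lambda_0\cL_{rS})^{-1}\cL_{rS}$ is continuous at $r=1$. For $r<1$ it leaves the graph of $Z(r)$ invariant, with eigenvalues $(\lambda-\lambda_0)^{-1}$, $|\lambda|<1$. The second assertion follows in the limit.
\end{proof}

We call the graph of $Z_*$ the \emph{weakly stable subspace}. If there is no unimodular eigenvalue, it is the stable subspace. In that case its \emph{structured condition number} is
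\[
\kappa=\limsup_{\widetilde S\to S,\ \widetilde S\text{ unitary}}\frac{\|Z_*(\widetilde S)-Z_*(S)\|}{\|\widetilde S-S\|}.
\]

\begin{Theorem}\label{acc}
The output of the damped SDA satisfies the following bounds. In assertions 2--4, $u\to0$ and $\delta_0=O(u)$.
\begin{itemize}
\item[1.] If there is no unimodular eigenvalue, then $\|\widehat Z-Z_*\|\leqslant6\kappa\eta$ whenever $3\varepsilon\leqslant\eta\leqslant1/2$.
\item[2.] Suppose that all Jordan blocks of unimodular eigenvalues have even size, the largest size being $m$. For $\eta=3\varepsilon$,
\[
\|\widehat Z-Z_*\|=O\big((u\log(1/u))^{1/m}\big).
\]
\item[3.] Suppose that the unimodular eigenvalues are simple, and that for some $c>0$ any two distinct ones satisfy
\begin{equation}\label{dio}
|\lambda^{2^k}-\mu^{2^k}|\geqslant c\,(k+1)^{-2}\qquad(k\geqslant0).
\end{equation}
For $\eta=K^4u$, we have $\|\widehat Z-Z_*\|=O(u\log^4(1/u))$.
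\item[4.] In all cases, $\eta=\sqrt\varepsilon$ gives $\|\widehat Z-Z_*\|=O(u^\alpha)$ for some $\alpha>0$.
\end{itemize}
\end{Theorem}

Assertion 4 follows at once from \eqref{crude} and Lemma~\ref{limit}. Assertions 1 and 2 follow from \eqref{twice} together with Theorems~\ref{hyp} and \ref{even} below. Assertion 3 is proved in the Appendix. Observe that assertion 1 does not require $\eta$ to be smaller than the distance to a critical problem.

\subsection{No Unimodular Eigenvalues}

\begin{Theorem}\label{hyp}
If there is no unimodular eigenvalue, then $Z_*$ is unitary and $\|Z(r)-Z_*\|\leqslant3\kappa\eta$ for $0<\eta\leqslant1/2$.
\end{Theorem}

\begin{proof}
The quantity $\|a_t\|^2-\|b_t\|^2$ is constant along solutions of \eqref{rec}, since $S$ is unitary. It therefore vanishes on the stable subspace, and $Z_*$ is unitary.

The stable subspace for $\zeta S$ depends holomorphically on $\zeta$ near $1$. Thus $Z(\zeta)$ extends holomorphically across $\zeta=1$. The unitary perturbations $e^{is}S$ show that $\|Z'(1)\|\leqslant\kappa$.

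For a unit vector $x$, the function $\varphi(\zeta)=x^HZ_*^HZ(\zeta)x$ maps the unit disc into itself, with $\varphi(1)=1$ and $|\varphi'(1)|\leqslant\kappa$. Julia's lemma gives
\[
\frac{|1-\varphi(r)|^2}{1-|\varphi(r)|^2}\leqslant\kappa\,\frac{1-r}{1+r}.
\]
Since $1-|\varphi|^2\leqslant2|1-\varphi|$, it follows that $|1-\varphi(r)|\leqslant4\kappa\eta/3$. This bounds the numerical radius of $I-Z_*^HZ(r)$, and the norm is at most twice the numerical radius.
\end{proof}

\subsection{Jordan Blocks of Even Size}

Fractional powers are familiar from the perturbation theory of such eigenvalues; see, for example, \cite{MX}. We need a two-sided estimate for the subspace, and we derive it from an energy inequality. For a square-summable sequence $w_t=(a_t,b_t)$, $t\geqslant0$, write $\|w\|_2^2=\sum\|w_t\|^2$ and define the residual
\[
\varrho_t=\cL_Sw_{t+1}-\cM_Sw_t=\mat{a_{t+1}\\b_t}-S\mat{a_t\\b_{t+1}} .
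\]

\begin{Lemma}\label{energy}
Let $d(r)=\|I-Z(r)Z(r)^H\|$. Every square-summable sequence $w$ satisfies
\begin{equation}\label{en}
\|b_0-Z(r)a_0\|^2\leqslant2d(r)\big(\eta\|w\|_2^2+\eta^{-1}\|\varrho\|_2^2\big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\varrho'$ be the residual formed with $rS$ in place of $S$, so that $\|\varrho'\|_2\leqslant\|\varrho\|_2+\eta\|w\|_2$. Consider the adjoint recurrence
\[
\mat{\alpha_t\\\beta_{t+1}}=rS^Hv_t,\qquad v_t=\mat{\alpha_{t+1}\\\beta_t}.
\]
After the two blocks are interchanged, it has the form \eqref{rec} with $r$ times a unitary matrix. By Lemma~\ref{exact}, it has an exponentially decaying solution for each prescribed $\beta_0$. Two sums telescope:
\[
\sum_{t\geqslant0}v_t^H\varrho'_t=\beta_0^Hb_0-\alpha_0^Ha_0,\qquad(1-r^2)\|v\|_2^2=\|\beta_0\|^2-\|\alpha_0\|^2 .
\]
Applying the first identity to the decaying sequences with $\varrho'=0$ shows that $\alpha_0=Z(r)^H\beta_0$. For $\|\beta_0\|=1$, the second then gives $\|v\|_2^2\leqslant d(r)/\eta$. Hence
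\[
|\beta_0^H(b_0-Z(r)a_0)|^2\leqslant d(r)\,\eta^{-1}\|\varrho'\|_2^2,
\]
and \eqref{en} follows.
\end{proof}

\begin{Theorem}\label{even}
Suppose that all Jordan blocks of unimodular eigenvalues have even size, the largest size being $m\geqslant2$. Let $\mathcal N$ be spanned by the stable subspace and the first halves of the Jordan chains of these blocks. Then $Z_*$ is unitary, its graph is $\mathcal N$, and there are $c,C>0$ such that, for small $\eta$,
\[
c\,\eta^{1/m}\leqslant\|Z(r)-Z_*\|\leqslant C\eta^{1/m}.
\]
\end{Theorem}

\begin{proof}
Say that a vector has \emph{order} $\nu$ if, for every small $\eta$, it is the initial term of a square-summable sequence with
\[
\eta\|w\|_2^2+\eta^{-1}\|\varrho\|_2^2=O(\eta^\nu).
\]
The vectors of a given order form a subspace. Stable vectors have order $1$, as the exact decaying solutions show.

Consider a Jordan block of size $\ell$ with $|\lambda|=1$, and let $N$ be the nilpotent upper shift of order $\ell$. After a triangular change of the chain we have a matrix $V$ with $\cM_SV=\lambda\cL_SVe^N$. Fix a smooth function $\chi$ of compact support that equals one near zero. For $1\leqslant j\leqslant\ell$ and $\tau=\eta^{-1/\ell}$, put
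\[
\phi(t)=\frac{t^{j-1}}{(j-1)!}\,\chi(t/\tau),\qquad y=(\phi,\phi',\dots,\phi^{(\ell-1)})^\top,\qquad w_t=\lambda^tVy(t).
\]
Then $w_0=Ve_j$, and $O(\tau)$ terms of the sequence are nonzero. We have $w_t=O(\tau^{j-1})$. Since $y'=Ny+\phi^{(\ell)}e_\ell$,
\[
\varrho_t=\lambda^{t+1}\cL_SV\big(y(t+1)-e^Ny(t)\big)=O(\tau^{j-1-\ell})=O(\eta\tau^{j-1}).
\]
Consequently,
\begin{equation}\label{order}
Ve_j\ \text{ has order }\ 1-\frac{2j-1}{\ell}.
\end{equation}
In particular, every vector in $\mathcal N$ has order $1/m$.

Because $S$ is unitary, summing the differences of the squared norms of $(a_t,b_{t+1})$ and $(a_{t+1},b_t)$ gives
\[
\big|\|a_0\|^2-\|b_0\|^2\big|\leqslant2\|w\|_2\|\varrho\|_2+\|\varrho\|_2^2 .
\]
For a vector of positive order the right side tends to zero with $\eta$. Hence $\|a\|=\|b\|$ on $\mathcal N$. The spectrum of a regular symplectic pair is symmetric under $\lambda\mapsto1/\bar\lambda$, with multiplicities, so $\dim\mathcal N=n$. Thus $\mathcal N$ is the graph of a unitary matrix $W$.

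Put $e(r)=\|Z(r)-W\|$, so that $d(r)\leqslant2e(r)$. Applying \eqref{en} to a basis of $\mathcal N$ gives $e(r)^2\leqslant Ce(r)\eta^{1/m}$. This proves the upper bound and shows that $W=Z_*$.

For the lower bound, take a block with $\ell=m$ and the vector $(a,b)=Ve_{m/2+1}$. It does not belong to $\mathcal N$, so $\|b-Z(r)a\|$ has a positive limit. By \eqref{order} it has order $-1/m$. Now \eqref{en} gives $2e(r)\geqslant d(r)\geqslant c\eta^{1/m}$.
\end{proof}

\begin{Remark}
The exponent $1/m$ belongs to the problem, even if only symplectic perturbations are admitted. Indeed, the bounded function $Z(\zeta)$ is the Poisson integral of its radial limits, and these are the matrices $Z_*(e^{is}S)$. If $\|Z_*(e^{is}S)-Z_*(S)\|$ were $o(|s|^{1/m})$, then, since $1/m<1$, the Poisson formula would give $\|Z(r)-Z_*\|=o(\eta^{1/m})$. This contradicts Theorem~\ref{even}.
\end{Remark}

\subsection{Simple Unimodular Eigenvalues}

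Simple unimodular eigenvalues give the most basic of the oscillating flows found in \cite{KLS}. They are also the usual situation in Green's function calculations \cite{GKL,GL}. Here $Z_*$ is not unitary, and \eqref{twice} cannot be applied with $W=Z_*$.

By the Borel--Cantelli lemma, \eqref{dio} holds for almost every value of $\lambda/\mu$ on the unit circle. The next example shows why a condition of this kind appears in assertion 3 of Theorem~\ref{acc}.

\begin{Example}
Let $n=1$ and $S=iI_2$. The eigenvalues are $\pm i$, and $Z(r)=Z_*=0$. The eigenvectors are well conditioned, but the two eigenvalues have the same square. The first iterate is $S_1=-r^2I_2$. Add an error $\delta$ to its $(2,1)$ entry and continue exactly. By \eqref{D}, that entry tends to
\[
\delta\prod_{j\geqslant0}\big(1+r^{4\cdot2^j}\big)=\frac{\delta}{1-r^4}\geqslant\frac{\delta}{4\eta}.
\]
Thus the factor $1/\eta$ in \eqref{crude} is attained by errors satisfying \eqref{sumD}.
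\end{Example}

\section{Application to SDA-1 and SDA-2}\label{sec5}

The classical algorithms keep their iterates Hermitian. For them the Loewner order takes over the role of the unit ball.

\subsection{Computed Orbits vs.\ Exact Orbits}

We store an iterate as one Hermitian matrix $\bX$ of order $2n$, as in \cite{KLS,MP}, and attach to it a larger Hermitian matrix $\bB(\bX)$. For SDA-1,
\[
\bX=\mat{G&A\\A^H&-H},\qquad
\bB(\bX)=\left[\begin{array}{cc|cc}G&-I&0&A\\-I&-H&A^H&0\\\hline0&A&G&0\\A^H&0&0&-H\end{array}\right].
\]
For SDA-2,
\[
\bX=\mat{Q&-A^H\\-A&-P},\qquad
\bB(\bX)=\left[\begin{array}{c|cc}Q-P&-A&-A^H\\\hline-A^H&Q&0\\-A&0&-P\end{array}\right].
\]
Call the upper left block the \emph{pivot}, and let $\Sch$ denote its Schur complement. Block elimination shows that both \eqref{sda1} and \eqref{sda2} read $\bX_{k+1}=\Sch\bB(\bX_k)$, and that breakdown means a singular pivot.

Apart from a constant term, $\bB(\bX)$ is the sum of two embedded copies of $\bX$ that together cover the diagonal. Hence, for $s\geqslant0$,
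\begin{equation}\label{Bmono}
\bX'\geqslant\bX+sI\quad\Longrightarrow\quad\bB(\bX')\geqslant\bB(\bX)+sI .
\end{equation}

We model the computation by
\begin{equation}\label{model}
\widehat\bX_0=\bX_0,\qquad\widehat\bX_{k+1}=\Sch\big(\bB(\widehat\bX_k)+\Delta_k\big),\qquad\Delta_k=\Delta_k^H .
\end{equation}
Any Hermitian error in the result of a step can be placed in the lower right block of $\Delta_k$. The model also admits backward errors in the pivot, which is useful when the pivot is ill conditioned.

\begin{Theorem}\label{encl}
Let $\bX_k(s)$ be the exact iterates of SDA-1 or SDA-2 started at $\bX_0+sI$. Suppose that their first $K$ steps do not break down for any $s\in[-\eta,\eta]$, and that $\sum_{k<K}\|\Delta_k\|\leqslant\eta$. Then the pivots in \eqref{model} are nonsingular, and
\begin{equation}\label{sand}
\bX_k(-\eta)\leqslant\widehat\bX_k\leqslant\bX_k(\eta)\qquad(0\leqslant k\leqslant K).
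\end{equation}
In particular,
\[
\|\widehat\bX_k-\bX_k(0)\|\leqslant\max_{\pm}\|\bX_k(\pm\eta)-\bX_k(0)\|,
\]
and the same inequality holds for each diagonal block separately.
\end{Theorem}

\begin{proof}
Along a Hermitian path $B=\left[\begin{smallmatrix}W&F\\F^H&E\end{smallmatrix}\right]$ with nonsingular pivot $W$,
\begin{equation}\label{dsch}
(\Sch B)'=V^HB'V,\qquad V=\mat{-W^{-1}F\\I},\qquad V^HV\geqslant I .
\end{equation}
This has two consequences. First, \eqref{Bmono} and induction give
\begin{equation}\label{speed}
\frac{d}{ds}\bX_k(s)\geqslant I\qquad(|s|\leqslant\eta,\ k\leqslant K).
\end{equation}
Second, suppose that $B_-\leqslant B\leqslant B_+$, and that the pivots of $B_\pm$ are nonsingular with the same inertia. By monotonicity of eigenvalues, every matrix between $B_-$ and $B_+$ has a nonsingular pivot. Integrating \eqref{dsch} along the segments from $B_-$ to $B$ and from $B$ to $B_+$ gives
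\begin{equation}\label{schmono}
\Sch B_-\leqslant\Sch B\leqslant\Sch B_+ .
\end{equation}

Put $\eta_k=\sum_{j<k}\|\Delta_j\|$ and assume that $\bX_k(-\eta_k)\leqslant\widehat\bX_k\leqslant\bX_k(\eta_k)$. This is true for $k=0$. By \eqref{speed} and \eqref{Bmono},
\begin{equation}\label{Bsand}
\bB(\bX_k(-\eta_{k+1}))\leqslant\bB(\widehat\bX_k)+\Delta_k\leqslant\bB(\bX_k(\eta_{k+1})).
\end{equation}
The two outer pivots have the same inertia, because no breakdown occurs between them. Hence \eqref{schmono} proves the assumption for $k+1$. Finally, \eqref{speed} allows us to replace $\eta_k$ by $\eta$.
\end{proof}

When the two shifted pairs have index at most one, $\bX_k(\pm\eta)$ are samples of two of the flows constructed in \cite{KLS}. The computed orbit is then enclosed between these flows.

\begin{Corollary}
Let $G,H\geqslant0$, and write $H_k[G,H]$ for the exact iterates of SDA-1. Run SDA-1 from $(A,G+\eta I,H+\eta I)$, with errors satisfying \eqref{model} and $\sum_{k<K}\|\Delta_k\|\leqslant\eta$. Then
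\[
H_k[G+2\eta I,H]\leqslant\widehat H_k\leqslant H_k[G,H+2\eta I]\qquad(0\leqslant k\leqslant K).
\]
\end{Corollary}

\begin{proof}
The shift by $sI$ gives the coefficients $G+(\eta+s)I$ and $H+(\eta-s)I$. They are positive semidefinite for $|s|\leqslant\eta$. This property is preserved by \eqref{sda1} and excludes breakdown. Now take the lower right block of \eqref{sand}.
\end{proof}

For SDA-1 the local errors $\Delta_k$ depend on the size of the iterates, much as the errors of Gaussian elimination depend on the growth factor. For SDA-2 in the definite case there is no growth, and we obtain an a priori result.

\subsection{Forward Stability of SDA-2}

Suppose that \eqref{nme} has a positive definite solution. Denote the maximal one by $X_+[Q]$, and the exact iterates by $Q_k[Q]$ and $P_k[Q]$. We use the following known facts \cite{ERR,LX,Mei}. The equation remains solvable when $Q$ is increased, and $X_+[Q]$ is monotone in $Q$. SDA-2 does not break down, and
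\begin{equation}\label{known}
0\leqslant P_k<X_+[Q]\leqslant Q_k\leqslant Q,\qquad Q_k=\Phi_Q^{\,2^k-1}(Q),
\end{equation}
where $\Phi_Q(X)=Q-A^HX^{-1}A$.

We assume that each step is computed by $n$ symmetric Gaussian eliminations on $\bB(\widehat\bX_k)$, that is, by a partial root-free Cholesky factorization. Only one triangle is stored and the diagonal is kept real, so the errors are Hermitian.

\begin{Theorem}\label{thmsda2}
Suppose that \eqref{nme} has a positive definite solution, and that
\[
\eta:=60\,n^{3/2}Ku\,\|Q\|\leqslant\|Q\|/20 .
\]
Apply SDA-2 in floating-point arithmetic to $(A,Q+2\eta I)$. Then all scalar pivots are positive, and
\[
0\leqslant\widehat Q_K-X_+[Q]\leqslant2\big(X_+[Q+4\eta I]-X_+[Q]\big).
\]
\end{Theorem}

\begin{proof}
Adding the same matrix to $Q_k$ and $P_k$ commutes with \eqref{sda2}. The orbit $\bX_k(s)$ of Theorem~\ref{encl} is therefore obtained from the iterates for the data $Q+2(\eta+s)I$ by subtracting $sI$ from $Q_k$ and $P_k$. It does not break down for $|s|\leqslant\eta$, and its pivots are positive definite.

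The inequality $Q_{k+1}\geqslant0$ and \eqref{known} give $\|A_k\|\leqslant\|Q_0\|$ for any such data $Q_0$. Hence
\[
\|\bX_k(s)\|\leqslant2(\|Q\|+4\eta)+\eta\leqslant2.5\|Q\|,\qquad\|\bB(\bX_k(s))\|\leqslant5\|Q\| .
\]

We bound the rounding errors by induction over the eliminations. Suppose that the norms of the errors made so far sum to at most $\eta$. By \eqref{Bsand}, the current reduced matrix is a partial Schur complement of a matrix $B$ lying between $\bB(\bX_k(-\eta))$ and $\bB(\bX_k(\eta))$. So is the exact result of the next elimination. The pivot of $B$ is positive definite. Each partial Schur complement therefore lies between $0\oplus\Sch B$ and a trailing principal submatrix of $B$, and has norm at most $5\|Q\|$. By Lemma~\ref{round}, the next error is at most $45\sqrt n\,u\|Q\|$.

Forming $\widehat Q_k-\widehat P_k$ contributes at most $5\sqrt n\,u\|Q\|$ per step. Forming $Q+2\eta I$ contributes at most $2u\|Q\|$ to $\Delta_0$. The total over $K$ steps is less than $\eta$, which closes the induction. Theorem~\ref{encl} and \eqref{known} now give
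\begin{equation}\label{Qsand}
X_+[Q]\leqslant\widehat Q_K\leqslant Q_K[Q'],\qquad Q'=Q+4\eta I .
\end{equation}

It remains to bound the right side. Put $X=X_+[Q]$, $X'=X_+[Q']$, $D=X'-X$ and $\sigma=4\eta/\|Q'\|$. The map $\Phi=\Phi_{Q'}$ is monotone and concave on positive definite matrices, and $\Phi(X)=X+4\eta I$. In particular, $4\eta I\leqslant D\leqslant\|Q'\|I$. For $\theta\geqslant0$, the matrix $X'$ is a convex combination of $X'+\theta D$ and $X$, so concavity gives
\[
\Phi(X'+\theta D)\leqslant X'+\theta(D-4\eta I)\leqslant X'+\theta(1-\sigma)D .
\]
Since $Q'\leqslant X'+\sigma^{-1}D$, it follows from \eqref{known} that
\[
Q_K[Q']\leqslant X'+\sigma^{-1}(1-\sigma)^{2^K-1}D\leqslant X+2D .
\]
The last step uses $\sigma\geqslant200Ku$ and $2^Ku\geqslant1$. Together with \eqref{Qsand}, this proves the theorem.
\end{proof}

The theorem includes the critical case. We close with an example showing that, in the standard model of rounding, it cannot be strengthened to backward stability.

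\begin{Example}
Let $A=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $Q=qI_2$, where $q=2+\theta$ and $\theta\geqslant0$ is small. Then $A_1=P_1=q^{-1}I$ and $Q_1=(q-q^{-1})I$. Increase the $(1,1)$ entry of $Q_1$ by $u$, which is one admissible rounding error, and continue exactly. The iteration decouples, and $Q_k$ tends to $\mathrm{diag}(x_1,x_2)$, where
\[
x_j=\frac1q+\frac{w_j+\sqrt{w_j^2-4/q^2}}{2},\qquad w_2=q-\frac2q,\qquad w_1=w_2+u .
\]
Here $x_2+1/x_2=q$. The $(1,1)$ entry of the residual of \eqref{nme} is therefore
\[
x_1+\frac1{x_2}-q=x_1-x_2\asymp\frac{u}{\sqrt{\theta+u}} .
\]
For $\theta=O(Ku)$ the residual has at least the order $\sqrt{u/K}$. So the limit does not solve any NME whose data are within $O(Ku)$ of $(A,Q)$.
\end{Example}

\appendix
\section{Appendix}

\subsection{Proof of Assertion 3 of Theorem~\ref{acc}}

All constants below are independent of $k$ and $u$, and $u$ is sufficiently small. Recall that $\eta=K^4u$, which exceeds $3\varepsilon$.

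\medskip\noindent\emph{Step 1. Decoupled variables.}
Each unimodular eigenvalue $\lambda$ is simple, so it continues to an eigenvalue $\lambda_r$ of $(\cM_{rS},\cL_{rS})$ that is analytic near $r=1$. By Lemma~\ref{exact}, either $|\lambda_r|\leqslant r$ for all $r<1$ near $1$, or $|\lambda_r|\geqslant1/r$ for all such $r$. Write $\lambda_r$ for eigenvalues of the first kind and $\mu_r$ for those of the second.

The stable and unstable subspaces have bases that are analytic up to $r=1$ and together form an invertible matrix $V_r$. In the variables $(p,q)=V_r^{-1}z$ the recurrence reads
\[
p_{t+1}=Tp_t,\qquad q_t=Uq_{t+1},
\]
where
\[
T=\mathrm{diag}(\lambda_r)\oplus T',\qquad U=\mathrm{diag}(\mu_r^{-1})\oplus U' .
\]
We may choose the bases so that $\|T'\|$ and $\|U'\|$ are bounded by a constant less than one. Then $\|T\|\leqslant r$ and $\|U\|\leqslant r$. Analyticity also gives $Z(r)-Z_*=O(\eta)$.

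We claim that, for $k\leqslant K$,
\begin{equation}\label{sep}
\text{the map }F\mapsto F-U^{2^k}FT^{2^k}\text{ has an inverse of norm }O(K^2).
\end{equation}
This is clear on the blocks that involve $T'$ or $U'$. On each remaining entry the map multiplies by $1-(\lambda_r/\mu_r)^{2^k}$. By \eqref{dio}, this number has modulus at least $c(k+1)^{-2}-C2^k\eta$. Its modulus is also at least $1-e^{-2^k\eta}$. One of these two bounds is at least $c'K^{-2}$, which proves \eqref{sep}.

\medskip\noindent\emph{Step 2. Local errors in the new variables.}
The exact relation between $z_0$ and $z_{2^k}$ has the form \eqref{rec} in both sets of variables. Its matrix is $S_k(r)$ in the variables $(a,b)$, and $Y_k=T^{2^k}\oplus U^{2^k}$ in the variables $(p,q)$. Both matrices have norm at most one. The triples $(r,S_k(r),Y_k)$ thus have a compact closure, on which the two matrices still describe the same subspace. In a fixed neighborhood of this compact set, the passage between the two descriptions is uniformly Lipschitz in both directions.

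Let $(r,\widetilde S,\widetilde Y)$ belong to the compact set. We show that $I-\widetilde S_o$ is invertible. If $\widetilde S_oz=z$, then $\|\cB(\widetilde S)\|\leqslant1$ forces $\widetilde S_dz=0$. Hence $(z_0,z_1,z_2)=(0,z,0)$ satisfies two steps of the relation. Since $\widetilde Y$ is block diagonal, $p_0=0$ gives $p_1=0$, and $q_2=0$ gives $q_1=0$. So $z=0$. By compactness, the inverses are uniformly bounded nearby.

By Lemma~\ref{round} and the remark following it, a computed step is an exact block elimination applied to $\cB(\widehat S_k)+O(u)$. Near the compact set it therefore satisfies $\widehat S_{k+1}=\cD(\widehat S_k)+O(u)$. In either set of variables, the composition of a relation with itself is given by $\cD$. Let $\widehat Y_k$ describe the computed relation in the variables $(p,q)$. Then
\begin{equation}\label{Yrec}
\widehat Y_0=Y_0+O(u),\qquad\widehat Y_{k+1}=\cD(\widehat Y_k)+O(u),
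\end{equation}
as long as $\|\widehat Y_k-Y_k\|$ is below a fixed small constant.

\medskip\noindent\emph{Step 3. Propagation of the errors.}
Write $\widehat Y_j=\left[\begin{smallmatrix}T_j&E_j\\F_j&U_j\end{smallmatrix}\right]$. Let $k<K$, and assume for $j\leqslant k$ that
\begin{equation}\label{boot}
\|\widehat Y_j-Y_j\|\leqslant1/K,\qquad\|E_j\|\leqslant\sqrt u,\qquad\|F_j\|\leqslant\sqrt u .
\end{equation}
This holds for $k=0$. By \eqref{D} and \eqref{Yrec}, for $j\leqslant k$,
\begin{equation}\label{lin}
\begin{aligned}
T_{j+1}&=T_j^2+O(u),&\qquad F_{j+1}&=F_j+U_jF_jT_j+O(u),\\
U_{j+1}&=U_j^2+O(u),&\qquad E_{j+1}&=E_j+T_jE_jU_j+O(u).
\end{aligned}
\end{equation}

Multiply the errors in the recursion for $T_j$, including the initial one, by $\zeta$. The resulting polynomial $T_j(\zeta)$ has norm less than one for $|\zeta|<c\eta/(Ku)=cK^3$. Schwarz's lemma gives $T_j-T^{2^j}=O(K^{-3})$ for $j\leqslant k+1$, and the same holds for $U_j$. By \eqref{sep}, the maps $\mathcal T_j:F\mapsto U_jFT_j$ therefore satisfy $\|(I-\mathcal T_j)^{-1}\|=O(K^2)$.

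Put $W_j=(I-\mathcal T_j)^{-1}F_j$. Since $\mathcal T_{j+1}=\mathcal T_j^2+O(u)$, equation \eqref{lin} gives
\[
F_{j+1}=(I-\mathcal T_j^2)W_j+O(u)=(I-\mathcal T_{j+1})W_j+O\big(u(1+\|W_j\|)\big).
\]
Hence $\|W_{j+1}-W_j\|=O\big(K^2u(1+\|W_j\|)\big)$, with $W_0=O(K^2u)$. It follows that $W_j$, and thus $F_j$, is $O(K^3u)$ for $j\leqslant k+1$. The same argument applies to $E_j$. For small $u$ these estimates imply \eqref{boot} for $j=k+1$. By induction they hold for all $j\leqslant K$.

\medskip\noindent\emph{Step 4. The last iterate.}
The numbers $t_j=\|T_j\|$ satisfy $t_0\leqslant r+Cu$ and $t_{j+1}\leqslant t_j^2+Cu$. For $x\geqslant0$ and $Cu\leqslant1/8$,
\[
(x+2Cu)^2+Cu\leqslant(1+8Cu)x^2+2Cu .
\]
Induction gives $t_j\leqslant\rho_j^{2^j}+2Cu$, where $\rho_j=r(1+8Cu)^j$. Since $\rho_K\leqslant1-\eta/2$ and $2^K\eta\geqslant K^4$, we obtain $T_K=O(u)$. In the same way $U_K=O(u)$, and also $Y_K=O(u)$.

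Thus $\widehat Y_K-Y_K=O(K^3u)$, and Step 2 gives $\widehat S_K-S_K(r)=O(K^3u)$. Lemma~\ref{exact} and Step 1 now yield
\[
\|\widehat Z-Z_*\|\leqslant\|\widehat Z-Z(r)\|+\|Z(r)-Z_*\|=O(K^3u)+O(\eta)=O(K^4u).
\]
This completes the proof. \qed

\end{document}
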